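\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{pr}{Proposition}
\newtheorem{co}{Corollary}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\G{\Gamma}
\def\e{\varepsilon}
\def\pf{\noindent{\bf Proof: \ }}
\newcommand{\qed}{\hfill\vrule height6pt width6pt depth0pt}
\def\endpf{\qed\medskip}
\newcommand{\mn}[1]{\|#1\|_{(p)}}

\title{The uniform approximation function of $L_p$ is not quasi-polynomial
\thanks{AMS subject classification: 46B07, 46B28, 43A22}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for $1<p<\infty$, $p\ne2$, there are $n$-dimensional subspaces of $L_p$ on which an operator of bounded norm can be the identity only if its rank is at least $\exp(n^{c/\log\log n})$.
\end{abstract}

In \cite{sc} Schechtman determined, for even $p$, how large $N$ has to be for $\ell_p^N$ to contain almost isometric copies of all $n$-dimensional subspaces $X$ of $L_p$. His starting point is that the $p$-norm of $x\in X$ can be read off from the $2$-norm of $x^{p/2}$. This power lies in the span $X^{p/2}$ of pointwise products of elements of $X$, and that span can be sparsified by \cite{bss}. Here we consider a different problem, which concerns the position of $X$ inside $L_p$ rather than its isomorphic type.

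Let $k_p(n,K)$ be the least $k$ with the following property: for every $n$-dimensional subspace $X$ of $L_p=L_p[0,1]$, real or complex, some operator on $L_p$ of norm at most $K$ and rank at most $k$ is the identity on $X$. This is the uniform approximation function of $L_p$. Pe{\l}czy\'nski and Rosenthal \cite{pr} showed that it is finite for $K>1$. It equals $n$ for $p=2$ and grows exponentially for $p=1$ \cite{fjs}. For $1<p<\infty$, $p\neq2$, Bourgain \cite{bo} proved that it is at most exponential in $n$. Using translation invariant subspaces on the Cantor group, he also proved that it is not bounded by a polynomial. He left its true growth open, and pointed out that the question seems hard even for invariant subspaces (see \cite{js} for background). We know of no later progress, and of no result excluding a quasi-polynomial bound $\exp((\log n)^C)$. We show that for fixed $K$ and large $n$
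\[
k_p(n,K)\ge \exp\big(n^{c/\log\log n}\big),\qquad c=c(p)>0 .
\]
Together with Bourgain's upper bound this gives $\log\log k_p(n,K)=(\log n)^{1+o(1)}$ for $K>1$, although it does not determine the exact order. Theorem \ref{thm:main} below also allows $K$ to grow with $n$.

The proof looks at a situation in which a bounded operator has almost the same normalized trace on $X$ as on the whole ambient space. One such comparison gains only a power of the dimension, but we arrange that it can be repeated many times. The sparse averages we need are explicit, so \cite{bss} is not used. Chaining normalized traces is Enflo's method \cite{en}, and a similar chain of averages over finite rings appears in the work of Lafforgue and de la Salle \cite{ls}. The reduction to multipliers on the Cantor group is the one used in \cite{bo}.

All groups below are finite, abelian and of exponent $2$. If $\G$ is such a group and $\gamma\in\G$, let $w_\gamma(z)=z(\gamma)$ be the corresponding $\pm1$-valued function on the dual group $\widehat\G$. We write $\widehat\G$ multiplicatively and give it the uniform probability. For $m:\G\to\mathbb C$ let $T_m$ be the operator defined by $T_mw_\gamma=m(\gamma)w_\gamma$, and let $\mn{m}$ be its norm on the complex space $L_p(\widehat\G)$. Clearly $|m(\gamma)|\le\mn m$. Since $T_m$ is its own transpose, $\mn m=\|m\|_{(p')}$, where $1/p+1/p'=1$. The average of $m$ over a set $A$ is denoted by $\E_Am$, and logarithms are natural.

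We shall need the finite case of the restriction theorem for multipliers, which goes back to de Leeuw \cite{dl}. We include its short proof.

\begin{thm}\label{thm:dl}
Let $1\le p<\infty$, let $\varphi:\Delta\to\G$ be a homomorphism and let $\gamma_0\in\G$. For every $m:\G\to\mathbb C$, the function $m'(\beta)=m(\gamma_0+\varphi(\beta))$ on $\Delta$ satisfies $\mn{m'}\le\mn m$. In particular, restriction to a subgroup does not increase the norm.
\end{thm}

\pf For $f=\sum_{\beta\in\Delta}a_\beta w_\beta$ and $u\in\widehat\Delta$ put
\[
f_u=\sum_{\beta\in\Delta}a_\beta w_\beta(u)\,w_{\gamma_0+\varphi(\beta)} .
\]
Then $f_u(z)=w_{\gamma_0}(z)f(u\cdot(z\circ\varphi))$ for $z\in\widehat\G$, so the average of $\|f_u\|_p^p$ over $u$ is $\|f\|_p^p$. Also $(T_{m'}f)_u=T_mf_u$. It remains to average the inequality $\|T_mf_u\|_p^p\le\mn m^p\|f_u\|_p^p$ over $u$.
\endpf

From now on $q$ is a power of $2$ and $\F$ is the field with $q$ elements. Vector spaces over $\F$ are finite dimensional, and tensor products are taken over $\F$. The next statement compares the average of a multiplier over a vector space with its average over a few much smaller subspaces.

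\begin{co}\label{co:sampling}
Let $2<p<\infty$, put $s=\min\{p,4\}$, and let $d$ be an integer with $(d-1)(s-2)\ge2$. Let $\G=V_0\oplus(\F^d\otimes V)$, where $V_0$ and $V$ are vector spaces over $\F$. For each of the $h=(q^d-1)/(q-1)$ linear hyperplanes $U$ of $\F^d$ put $\G_U=V_0\oplus(U\otimes V)$. Then, for every $m:\G\to\mathbb C$,
\[
\Big|\frac1h\sum_U\E_{\G_U}m-\E_\G m\Big|\le 9q^{-1/4}\mn m .
\]
\end{co}

\pf Consider first the group $\Delta=\F^d\otimes\F^d$ and its subgroups $\Delta_U=U\otimes\F^d$. Define functions on $\widehat\Delta$ by
\[
x_U=\frac1{|\Delta_U|}\sum_{\beta\in\Delta_U}w_\beta,\qquad
x=\frac1h\sum_Ux_U,\qquad
\delta=\frac1{|\Delta|}\sum_{\beta\in\Delta}w_\beta .
\]
The function $x_U$ is the indicator of the annihilator of $\Delta_U$, a set of $q^d$ points, and $\delta$ is the indicator of the trivial character. Two distinct hyperplanes span $\F^d$, so $x_Ux_{U'}=\delta$ whenever $U\ne U'$. Hence
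\[
x^2=\Big(1-\frac1h\Big)\delta+\frac1h\,x .
\]
Thus the Fourier coefficients of the product $x^2$ are almost evenly spread over all of $\Delta$, although those of $x$ vanish off the singular matrices.

Since $x\delta=\delta$, the function $y=x-\delta$ satisfies $y^2=y/h$. It therefore takes only the values $0$ and $1/h$, and $y^{s/2}=h^{1-s/2}y$. We also have $\sum_zy(z)=q^d-1$ and $h\ge q^{d-1}$. Using counting measure on $\widehat\Delta$ we get
\[
\|y\|_{\ell_s}^s=\|y^{s/2}\|_{\ell_2}^2=h^{2-s}\|y\|_{\ell_2}^2=h^{1-s}(q^d-1)\le q^{1-(d-1)(s-2)}\le q^{-1},
\]
and so $\|y\|_{\ell_p}\le\|y\|_{\ell_s}\le q^{-1/4}$. Let $m':\Delta\to\mathbb C$. The value of $T_{m'}y$ at the trivial character is $\frac1h\sum_U\E_{\Delta_U}m'-\E_\Delta m'$, and its modulus is at most $\|T_{m'}y\|_{\ell_p}$. The norm of $T_{m'}$ does not depend on the normalization of the measure, so
\begin{equation}\label{eq:local}
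\Big|\frac1h\sum_U\E_{\Delta_U}m'-\E_\Delta m'\Big|\le q^{-1/4}\mn{m'} .
\end{equation}

To pass to $\G$, choose independently and uniformly a vector $v_0\in V_0$ and a linear map $B:\F^d\to V$, and put
\[
m'(\beta)=m\big(v_0+(I\otimes B)\beta\big),\qquad\beta\in\Delta .
\]
By Theorem \ref{thm:dl}, $\mn{m'}\le\mn m$ for every choice of $v_0$ and $B$. Write $\beta=\sum_{j=1}^db_j\otimes e_j$, where $e_1,\dots,e_d$ is the standard basis, and suppose that $b_1,\dots,b_d$ span the subspace $E$ of $\F^d$. Then
\[
(I\otimes B)\beta=\sum_{j=1}^db_j\otimes Be_j
\]
is the image of the uniformly distributed vector $(Be_1,\dots,Be_d)\in V^d$ under a linear map onto $E\otimes V$. It is therefore uniformly distributed in $E\otimes V$. So the expectation of $m'(\beta)$ over $v_0$ and $B$ is the average of $m$ over $V_0\oplus(E\otimes V)$.

Now let $E$ be a hyperplane or the whole of $\F^d$, and let $\beta$ be uniform in $E\otimes\F^d$. The vectors $b_j$ are then independent and uniform in $E$. The space $E$ has fewer than $q^d/(q-1)$ hyperplanes, and each of them contains all the $b_j$ with probability $q^{-d}$. So the $b_j$ fail to span $E$ with probability at most $1/(q-1)\le2/q$. It follows that the expectation of $\E_{E\otimes\F^d}m'$ over $v_0$ and $B$ differs from $\E_{V_0\oplus(E\otimes V)}m$ by at most $4q^{-1}\mn m$. Taking expectations in (\ref{eq:local}) gives the assertion with the constant $q^{-1/4}+8q^{-1}\le9q^{-1/4}$.
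\endpf

Such comparisons turn into lower bounds for the rank by the usual averaging argument. We regard $L_p(\widehat\G)$ as the subspace of $L_p$ consisting of the functions that are constant on the dyadic intervals of length $1/|\G|$, in such a way that the $w_\gamma$ are Walsh functions.

\begin{lm}\label{lm:rank}
Let $1\le p<\infty$ and $K\ge1$. Suppose $\sigma$ is a probability measure on $\G$ such that
\begin{equation}\label{eq:sigma}
\Big|\int m\,d\sigma-\E_\G m\Big|\le\frac{\mn m}{2K}\qquad\mbox{for all }m:\G\to\mathbb C .
\end{equation}
If $T$ is an operator on $L_p$ with $\|T\|\le K$, and $Tw_\gamma=w_\gamma$ for all $\gamma$ in the support of $\sigma$, then ${\rm rank}\,T\ge|\G|/(2K)$.
\end{lm}

\pf Let $S$ be the restriction of $T$ to $L_p(\widehat\G)$, followed by the conditional expectation onto $L_p(\widehat\G)$. In the real case we complexify $S$, which changes neither its norm nor its rank. Put $m(\gamma)=\int(Sw_\gamma)w_\gamma$. If $\tau_z$ denotes translation by $z\in\widehat\G$, then $T_m$ is the average of the operators $\tau_zS\tau_z$. Hence $\mn m\le K$. Since $m=1$ on the support of $\sigma$, (\ref{eq:sigma}) gives
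\[
|{\rm trace}\,S|=|\G|\,|\E_\G m|\ge|\G|/2 .
\]
On the other hand, $S$ has at most ${\rm rank}\,T$ nonzero eigenvalues, counted with multiplicity, and each has modulus at most $K$.
\endpf

Before treating all exponents we give the case $p\ge4$, where the example is particularly simple.

\begin{pr}\label{pr:tensor}
Let $4\le p<\infty$, $K\ge1$, $r\ge2$ and $q\ge(18Kr)^4$. There is a subspace $X$ of $L_p$ of dimension at most $q^{2r}$ such that every operator on $L_p$ of norm at most $K$ which is the identity on $X$ has rank at least $q^{2^r}/(2K)$.
\end{pr}

\pf Let $\G=(\F^2)^{\otimes r}$, a group with $q^{2^r}$ elements. Let $X$ be the span of the $w_\gamma$, where $\gamma$ runs over the products $u_1\otimes\dots\otimes u_r$ with $u_i\in\F^2$. There are at most $q^{2r}$ such products.

Let $U_1,\dots,U_r$ be independent, uniformly distributed lines through the origin of $\F^2$. Given $m:\G\to\mathbb C$ and $0\le j\le r$, let $a_j$ be the expectation of the average of $m$ over the random subspace
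\[
W_j=(\F^2)^{\otimes j}\otimes U_{j+1}\otimes\dots\otimes U_r .
\]
Then $a_r=\E_\G m$. Also $a_0=\int m\,d\sigma$, where $\sigma$ is a probability measure that does not depend on $m$ and is supported on the products.

Fix $j\ge1$ and the lines $U_{j+1},\dots,U_r$. Singling out the $j$-th factor, write $W_j=\F^2\otimes V$. Then $W_{j-1}=U_j\otimes V$. By Theorem \ref{thm:dl}, the restriction of $m$ to $W_j$ has norm at most $\mn m$. Corollary \ref{co:sampling} with $d=2$, averaged over $U_{j+1},\dots,U_r$, now gives $|a_{j-1}-a_j|\le9q^{-1/4}\mn m$. Summing over $j$,
\[
|a_0-a_r|\le9rq^{-1/4}\mn m\le\frac{\mn m}{2K},
\]
and Lemma \ref{lm:rank} applies.
\endpf

With the least admissible $q$, the logarithm of $\dim X$ is $O(r\log(Kr))$, while the logarithm of the rank is at least $2^r$. This is the announced estimate for $p\ge4$. The full result is as follows.

\begin{thm}\label{thm:main}
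For each $1<p<\infty$, $p\ne2$, there is a $c_p>0$ with the following property. Let $K\ge1$ and $n\ge16$, and assume that
\[
t=n^{c_p/\log(K\log n)}\ge3 .
\]
Then there is an $n$-dimensional subspace $X$ of $L_p$, spanned by Walsh functions, such that every operator on $L_p$ of norm at most $K$ which is the identity on $X$ has rank at least $(K\log n)^t$. In particular, for fixed $K$ and all large $n$,
\[
k_p(n,K)\ge\exp\big(n^{c_p/(2\log\log n)}\big).
\]
\end{thm}

\pf Condition (\ref{eq:sigma}) is the same for $p$ and $p'$, so it is enough to produce a suitable $\sigma$ for $p>2$. When $p$ is close to $2$, Corollary \ref{co:sampling} requires a large $d$, and the dimension then drops only by a small proportion in each step. We therefore replace the tensor power by a recursive construction. Let $d\ge2$ be the least integer with $(d-1)(\min\{p,4\}-2)\ge2$, and put $c_p=c_{p'}=1/(70d^2)$.

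We claim that if $r\ge0$ is an integer and $\G$ is a vector space over $\F$ of dimension $D\le e^{r/(2d)}$, then there is a probability measure $\sigma$ on $\G$, supported on at most $q^{d(r+1)}$ points, such that
\begin{equation}\label{eq:claim}
\Big|\int m\,d\sigma-\E_\G m\Big|\le9rq^{-1/4}\mn m\qquad\mbox{for all }m:\G\to\mathbb C .
\end{equation}
We use induction on $r$. If $D<d$, which is always the case when $r=0$, take $\sigma$ to be the uniform measure. Otherwise $a=\lfloor D/d\rfloor\ge D/(2d)$, and we can write $\G=V_0\oplus(\F^d\otimes V)$ with $\dim V=a$. Each of the subspaces $\G_U$ of Corollary \ref{co:sampling} has dimension
\[
D-a\le De^{-1/(2d)}\le e^{(r-1)/(2d)} .
\]
By the induction hypothesis and Theorem \ref{thm:dl}, there is a probability measure $\sigma_U$ on $\G_U$, supported on at most $q^{dr}$ points, with
\[
\Big|\int m\,d\sigma_U-\E_{\G_U}m\Big|\le9(r-1)q^{-1/4}\mn m\qquad\mbox{for all }m:\G\to\mathbb C .
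\]
Put $\sigma=\frac1h\sum_U\sigma_U$. Since $h<q^d$, its support has at most $q^{d(r+1)}$ points, and (\ref{eq:claim}) follows from Corollary \ref{co:sampling}. This proves the claim.

It remains to choose the parameters. Put $L=\log(K\log n)$, so that $L\ge1$. Let $q$ be the power of $2$ with
\[
(18K\log n)^4\le q<2(18K\log n)^4 .
\]
Then $\log q\le17L$. Set
\[
A=\frac{\log n}{d\log q},\qquad r=\lfloor A\rfloor-1,\qquad D=\lfloor e^{r/(2d)}\rfloor .
\]
We have
\[
\frac A{2d}\ge\frac{\log n}{34d^2L}\ge2\log t .
\]
Since $t\ge3$, this gives $A>8$, and hence $1\le r\le\log n$. Since $r>A-2$ and $d\ge2$, it also gives $e^{r/(2d)}\ge e^{-1/2}t^2\ge0.6\,t^2$. Therefore
\[
D\ge0.6\,t^2-1\ge t+1 .
\]

Apply the claim to $\G=\F^D$. The support of $\sigma$ has at most $q^{d(r+1)}\le q^{dA}=n$ points, and $9rq^{-1/4}\le1/(2K)$, so (\ref{eq:sigma}) holds. Let $X$ be the span of the $w_\gamma$ with $\gamma$ in the support of $\sigma$, together with enough further Walsh functions to make the dimension $n$. By Lemma \ref{lm:rank}, an operator of norm at most $K$ which is the identity on $X$ has rank at least
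\[
\frac{q^D}{2K}\ge q^{D-1}\ge q^t\ge(K\log n)^t .
\]
The last assertion of the theorem follows because $1\le L\le2\log\log n$ once $\log n\ge K$.
\endpf

We end with some comments on the bound.

A gap remains between $\exp(n^{c/\log\log n})$ and the exponential upper bound of \cite{bo}. We do not know whether $k_p(n,K)\ge\exp(n^c)$ for some $c>0$, even when $K$ is a fixed number close to $1$. The factor $\log\log n$ arises because the errors of the $r$ steps have to add up to less than $1/K$, which forces $q$ to be a power of $r$. The many steps cannot be replaced by a single application of the argument for (\ref{eq:local}), and the reason is the dimension count of \cite{sc}. Suppose $p$ is even, $\sigma$ is supported on $n$ points of $\G$, and $x=\sum_\gamma\sigma(\gamma)w_\gamma$. Then $x^{p/2}$ is a convex combination of at most $n^{p/2}$ of the $w_\gamma$, so
\[
\|x-\delta\|_{\ell_p}^p=\|x^{p/2}\|_{\ell_2}^2-1\ge|\G|\,n^{-p/2}-1 .
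\]
This can be small only if $|\G|$ is at most about $n^{p/2}$.

The theorem also applies when $K$ is a power of $n$. For $0<\e\le c_p/3$ and large $n$ it gives
\[
k_p(n,n^\e)\ge n^{\e\exp(c_p/(2\e))} .
\]
So for each $C\ge2$ and large $n$ there is an $n$-dimensional subspace on which an operator of rank at most $n^C$ can be the identity only if its norm is at least $n^{c/\log C}$, with $c>0$ depending only on $p$. As for the dependence on $p$, the constant $c_p$ in the proof is absolute for $p\ge4$ and for $p\le4/3$, and is of order $(p-2)^2$ as $p\to2$.

Finally, every $K$-complemented subspace of $L_p$ that contains our space $X$ has dimension at least $(K\log n)^t$. The isomorphic type of $X$ gives no hint of this: $X$ embeds almost isometrically in $\ell_p^N$ with $N=O(n^{p/2})$ for even $p$ \cite{sc}, and with $N=O(n)$ for $1<p<2$ \cite{dk}. Since the whole argument takes place in $\ell_p^{|\G|}$, the same lower bound, with $K$ multiplied by a constant, holds in every Banach space that contains uniformly complemented, uniformly isomorphic copies of the spaces $\ell_p^N$ for some $1<p<\infty$, $p\ne2$.

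\end{document}
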